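# Green orders for neutral functional differential equations and an optimal convergence condition for compartmental systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recurrent families of neutral functional differential equations with infinite delay and nonautonomous stable $D$-operator. Every linear equation with a bounded Green operator induces an order on the phase space, and we prove the 1-covering property of omega-limit sets for all these orders. The $D$-order and the transformed exponential orderings are particular cases. For neutral compartmental systems we obtain convergence from every bounded continuous initial datum, with no sign condition on the neutral term. Finally, we determine exactly which neutral terms and bounds on the transport functions force convergence: an associated fundamental matrix must be nonnegative and integrable.

**Key words.** Monotone skew-product semiflows, neutral functional differential equations, infinite delay, Green operator, compartmental systems

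**AMS subject classifications.** 37B55, 34K40, 34K14

## 1. Introduction

Jiang and Zhao [6] proved that, in a monotone and uniformly stable skew-product semiflow with a componentwise separating property, omega-limit sets are copies of the base. Novo, Obaya and Sanz [9] extended this result to equations with infinite delay. Muñoz-Villarragut, Novo and Obaya [8, Theorem 4.6] obtained it for neutral functional differential equations (NFDEs) with a stable operator $D$, using the order in which $x$ is nonnegative when $Dx_s\ge0$ for all $s\le0$. In their application to compartmental systems, the neutral measures must be positive and dominated by the transit time distributions of the pipes.

Later work relaxed the domination by means of the exponential ordering of Smith and Thieme [15], which Krisztin and Wu [7] had applied to scalar periodic NFDEs. Novo, Obaya and Villarragut [10] and Obaya and Villarragut [13, 14] treat recurrent systems with Lipschitz continuous data, the last two papers allowing $D$ to depend on time. The most general results we know are those of Novo, Obaya and Villarragut [11] and Novo and Villarragut [12]. They use the transformed exponential ordering of [13], and require the transformed datum to have uniformly bounded variation on intervals of length one. All these papers give sufficient conditions.

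In this paper the positive cone consists of the supersolutions of an arbitrary linear NFDE with a bounded Green operator. Theorem 4.4 establishes the 1-covering property for these *Green orders*. It contains Theorem 4.6 of [8], whose separation hypothesis is seen to be redundant, as well as the 1-covering theorems of [11].

We then study compartmental systems. An estimate of the response to integrable inputs gives uniform stability under all perturbations, whether ordered or not. Consequently, when the memory of $D$ is integrable, convergence holds for all bounded continuous data (Theorem 5.3). This removes the bounded variation restriction even for the transformed exponential ordering.

The freedom in the choice of the order leads to a condition which cannot be improved. Suppose that $D$ is autonomous, that the slope of the total outflow of the $i$th compartment stays below $d_i$, and that the measure $\kappa_{ij}$ is a lower bound for the linearized transport from compartment $j$ to compartment $i$. Theorem 6.1 shows that all systems with these data, possibly connected to further passive compartments, have the convergence property *if and only if* the fundamental matrix of
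$$\frac{d}{dt}D_iz_t=-d_iz_i(t)+\sum_j\int_{-\infty}^0z_j(t+s)\,d\kappa_{ij}(s)$$
is nonnegative and integrable. The necessity concerns the class of systems, not each of its members. The criterion covers compartments which swallow material, and equations which are monotone for none of the orders mentioned above. We also prove that the bound supplied by the exponential ordering for the equation of Krisztin and Wu is sharp when nothing is known about the pipe.

Several ingredients are borrowed. Taking the right-hand side of a model linear equation as the unknown is Azbelev's $W$-transform [3]. Positivity of fundamental solutions, and its verification through differential inequalities, are classical in nonoscillation theory [1, 5]. The proof of Theorem 4.4 follows the infimum and segment argument of [6, 9]. Stability for the order and order bounded data come from [10, 11], and the total mass from Wu and Freedman [17] and [8].

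Section 2 fixes the notation, and Section 3 introduces Green operators and their orders. The 1-covering theorem is proved in Section 4 and applied to compartmental systems in Section 5. Section 6 contains the necessary and sufficient condition and the examples.

## 2. Some preliminaries

Let $(\omega,t)\mapsto\omega\cdot t$ be a minimal flow on a compact metric space $\Omega$. We give $\mathbb R^m$ the maximum norm and the componentwise order. The phase space $X$ is either the space $BC$ of bounded continuous functions $(-\infty,0]\to\mathbb R^m$ or its subspace $BU$ of uniformly continuous ones. Its closed balls for the supremum norm are denoted by $B_r$. We write $x_t(s)=x(t+s)$, $\|x\|_t=\sup_{[-t,0]}\|x(s)\|$ and
$$\mathsf d(x,y)=\sum_{n\ge1}2^{-n}\frac{\|x-y\|_n}{1+\|x-y\|_n}.$$
Notice that $\mathsf d(x,y)\le1/2$ implies $\|x(0)-y(0)\|\le1$. The notation $x_n\to x$ means that the sequence is bounded and $\mathsf d(x_n,x)\to0$. Topological notions refer to this convergence.

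A map $H:\Omega\times X\to\mathbb R^m$ is *regular* if it is bounded and continuous on each $\Omega\times B_r$. In that case
$$\widehat H_\omega x(s)=H(\omega\cdot s,x_s),\qquad s\le0,$$
defines an element of $X$ which depends continuously on $(\omega,x)\in\Omega\times B_r$.

Let $K\subset\Omega\times B_r$ be compact, with nonempty fibers $K_\omega$. The map $\omega\mapsto K_\omega$ is upper semicontinuous, and hence continuous at a residual set of points [2, Section 1.4]. We call them the *continuity points* of $K$. A compact invariant set of a skew-product semiflow is a *copy of the base* if all its fibers are singletons. It is then the graph of a continuous map $c:\Omega\to X$, called a *continuous equilibrium*.

## 3. Green operators

We assume throughout:

- **(D1)** $D:\Omega\times X\to\mathbb R^m$ is regular and linear in $x$, each $\widehat D_\omega$ is a bijection of $X$, and $D^*(\omega,y)=(\widehat D_\omega^{-1}y)(0)$ is regular.

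Then $\widehat D^{-1}_\omega=\widehat{D^*}_\omega$. Stable operators satisfy (D1): see [8, Theorem 3.8] for the autonomous case and [11, 13] for the nonautonomous one. Let $k\ge1$ bound the norms of $D$ and $D^*$.

The *memory* of a regular linear map $H$ is the nonincreasing function
$$\theta_H(t)=\sup\{\|H(\omega,x)\| : \omega\in\Omega,\ x\in B_1,\ \|x\|_t=0\}.$$
It tends to $0$ as $t\to\infty$, by regularity. Truncating the components of $x$ at the level $\|x\|_t$, we can write
$$x=x^1+x^2,\qquad \|x^1\|_\infty\le\|x\|_t,\quad \|x^2\|_t=0,\quad\|x^2\|_\infty\le\|x\|_\infty. \tag{3.1}$$
In particular, $\|D^*(\omega,x)\|\le k\|x\|_t+\theta_{D^*}(t)\|x\|_\infty$.

**Lemma 3.1.** *If $\theta_D$ is integrable on $[0,\infty)$, so is $\theta_{D^*}$.*

*Proof.* Let $y\in B_1$ vanish on $[-3t,0]$, and let $x=\widehat D_\omega^{-1}y$. Then $\|x\|_\infty\le k$ and $\|x\|_{2t}\le\theta_{D^*}(t)$. Decompose $x$ as in (3.1), with $2t$ in place of $t$, and put $y^1=\widehat D_\omega x^1$. We have $\|y^1\|_\infty\le k\theta_{D^*}(t)$. On $[-t,0]$ we have $y^1=-\widehat D_\omega x^2$, so $\|y^1\|_t\le k\theta_D(t)$. Since $x(0)=D^*(\omega,y^1)$,
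$$\theta_{D^*}(3t)\le k^2\theta_D(t)+k\,\theta_{D^*}(t)^2.$$
Choose $t_0$ with $k\theta_{D^*}(t_0)\le1/6$. For $T>t_0$,
$$\frac13\int_{3t_0}^{3T}\theta_{D^*}\le k^2\int_0^\infty\theta_D+\frac16\int_{t_0}^{T}\theta_{D^*},$$
which bounds $\int_0^T\theta_{D^*}$ independently of $T$. ∎

Given $(\omega,\varphi)\in\Omega\times X$, extend $y=\widehat D_\omega\varphi$ to $t\ge0$ by $y(t)=(1-t)^+y(0)$. We call $p(t)=D^*(\omega\cdot t,y_t)$ the *standard extension* of $\varphi$. It satisfies $p_0=\varphi$, it is bounded by $k^2\|\varphi\|_\infty$, and
$$D(\omega\cdot t,p_t)=(1-t)^+D(\omega,\varphi)\quad(t\ge0),\qquad \|p(t)\|\le k\,\theta_{D^*}(t-1)\|\varphi\|_\infty\quad(t\ge1).\tag{3.2}$$

**Definition 3.2.** A regular linear map $L$ is *admissible* if, for all $\omega\in\Omega$ and $f\in L^\infty((-\infty,0],\mathbb R^m)$, the equation
$$\mathcal L_\omega x:=(\widehat D_\omega x)'-\widehat L_\omega x=f$$
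has a unique solution $x=\mathcal G_\omega f\in X$, and the operators $\mathcal G_\omega$ are uniformly bounded. The derivative is taken in the sense of distributions on $(-\infty,0)$. We call $\mathcal G$ a *Green operator of degree one*, with domain $Y=L^\infty$.

The *Green operator of degree zero* is $\mathcal G_\omega=\widehat D_\omega^{-1}$, with $\mathcal L_\omega=\widehat D_\omega$ and $Y=X$. In both cases the *Green order* on $X$ is
$$x\preceq_\omega y\iff\mathcal L_\omega(y-x)\ge0 .$$

In degree one, $w\succeq_\omega0$ means that the continuous function $s\mapsto\widehat D_\omega w(s)+\int_s^0\widehat L_\omega w$ is nondecreasing. This can be checked separately on adjacent intervals. We omit $\omega$ when the fiber is clear.

Degree zero gives the order of [8]. If $A$ is a diagonal matrix with negative diagonal entries, then $L=AD$ is admissible and gives the transformed exponential ordering used in [11].

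**Proposition 3.3.** *The following statements hold.*

(i) *$(\mathcal G_\omega f)_s=\mathcal G_{\omega\cdot s}f_s$ for $s\le0$.*

(ii) *If $\omega_n\to\omega$, and $f_n$ is bounded in $Y$ and tends to $f\in Y$ uniformly on compact sets, then $\mathcal G_{\omega_n}f_n\to\mathcal G_\omega f$.*

(iii) *Each $\preceq_\omega$ is a partial order, and the relation is preserved under limits in $(\omega,x,y)$.*

(iv) *In degree one, after enlarging $k$, the norm of $L$ is at most $k$ and $\|\mathcal G_\omega f\|_\infty\le k\sup_{s\le0}\int_{s-1}^s\|f\|$.*

*Proof.* Degree zero is covered by (D1). In degree one, uniqueness gives (i) and the antisymmetry in (iii). The rest of (iii) follows from the regularity of $D$ and $L$.

In (ii), the functions $\widehat D_{\omega_n}\mathcal G_{\omega_n}f_n$ are uniformly bounded and uniformly Lipschitz. Hence every subsequence of $\mathcal G_{\omega_n}f_n$ has a convergent subsequence, and the limit solves $\mathcal L_\omega x=f$.

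For (iv), let $y(s)=\int_{-\infty}^se^{\sigma-s}f(\sigma)\,d\sigma$ and $x=\widehat D_\omega^{-1}y$. Then $\|y\|_\infty\le2\sup_s\int_{s-1}^s\|f\|$ and $\mathcal G_\omega f=x+\mathcal G_\omega(y+\widehat L_\omega x)$. ∎

The role of balls will be played by the sets
$$W_r=\{(\omega,\mathcal G_\omega f) : \omega\in\Omega,\ f\in Y,\ \|f\|_\infty\le r\},$$
which are bounded and have convex fibers. A point $(\omega,x)$ is *order bounded* if $-h\preceq_\omega x\preceq_\omega h$ for some $h\in X$. Every point of $W_r$ is order bounded.

## 4. Neutral equations monotone for a Green order

We consider the family
$$\frac d{dt}D(\omega\cdot t,z_t)=F(\omega\cdot t,z_t),\qquad t\ge0,\ \omega\in\Omega,\tag{4.1}$$
under the assumption:

- **(F1)** $F$ is regular, and Lipschitz in $x$ for the supremum norm on each $\Omega\times B_r$.

Let $z(t,\omega,x)$ be the maximal solution with datum $x$, let $u(t,\omega,x)=z_t(\omega,x)$, and let $\tau(t,\omega,x)=(\omega\cdot t,u(t,\omega,x))$. The change of variable $\widehat D$ turns (4.1) into a retarded equation, so the following facts hold (see [9, Section 4] and [11, Propositions 3.1–3.4]).

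- If $(\omega_n,x_n)\to(\omega,x)$, the corresponding solutions converge uniformly on compact intervals of existence of $z(\cdot,\omega,x)$.
- A bounded solution is global and its trajectory is relatively compact.
- Its omega-limit set $\mathcal O(\omega,x)$ is compact and invariant, and carries a flow, given by $(\omega',y)\mapsto(\omega'\cdot s,y_s)$ for $s\le0$.

Fix a Green order. Put $N=D$ in degree zero and $N=F-L$ in degree one. In either case,
$$\mathcal L_{\omega\cdot t}\,u(t,\omega,x)=\widehat N_{\omega\cdot t}\,u(t,\omega,x)\quad\text{on }(-t,0).\tag{4.2}$$
Thus $\mathcal L_\omega x=\widehat N_\omega x$ at every point of an omega-limit set, and each omega-limit set lies in some $W_r$. Our monotonicity and separation hypotheses are:

- **(F2)** If $x\preceq_\omega y$, then $u(t,\omega,x)\preceq_{\omega\cdot t}u(t,\omega,y)$ as long as both are defined.
- **(F3)** Let $K$ be a minimal set and $c$ a continuous equilibrium with $c(\omega)\preceq x$ for all $(\omega,x)\in K$. Then each function $N_i(\omega,x)-N_i(\omega,c(\omega))$ vanishes either everywhere or nowhere on $K$.

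**Proposition 4.1.** *Assume* (F1). *In degree one,* (F2) *holds if and only if $x\preceq_\omega y$ implies $N(\omega,x)\le N(\omega,y)$. In degree zero,* (F2) *implies* (F3).

*Proof.* In degree one, necessity follows from (4.2) by letting $t\downarrow0$. Conversely, let $z^0$ solve (4.1) with $F$ replaced by $L$ and datum $x$, and define
$$z^{n+1}_t=z^0_t+\mathcal G_{\omega\cdot t}\big(1_{[-t,0]}\,\widehat N_{\omega\cdot t}z^n_t\big).$$
By Proposition 3.3(iv), the iteration is a contraction on a short interval, where it converges to $z(\cdot,\omega,x)$. By induction, each $z^n_t$ is nondecreasing in $x$ for the Green order. Proposition 3.3(iii) and continuation give (F2).

In degree zero, differentiation at $t=0$ shows that $F_i(\omega,x)\le F_i(\omega,y)$ whenever $x\preceq y$ and $D_i(\omega,y-x)=0$. For general $x\preceq y$, put $\delta=D_i(\omega,y-x)$ and $\tilde x=\widehat D_\omega^{-1}\min(\widehat D_\omega y,\widehat D_\omega x+\delta e_i)$, where $e_i$ is the $i$th unit vector. On bounded sets,
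$$F_i(\omega,y)\ge F_i(\omega,\tilde x)\ge F_i(\omega,x)-C\delta .$$
Along two bounded ordered solutions we therefore have $\delta'\ge-C\delta$. So a function in (F3) which vanishes at a point of $K$ vanishes on its backward orbit, which is dense in $K$. ∎

A bounded trajectory $\tau(\cdot,\omega,x)$ is *uniformly stable* if, for all $r,\varepsilon>0$, there is a $\delta>0$ such that $s\ge0$, $y\in B_r$ and $\mathsf d(u(s,\omega,x),y)<\delta$ imply
$$\mathsf d(u(t+s,\omega,x),u(t,\omega\cdot s,y))\le\varepsilon\quad\text{for all }t\ge0 .$$
It is *uniformly stable for the order* if this is required only for $y$ comparable with $u(s,\omega,x)$. It is *$W$-stable* if the original condition holds with $(\omega\cdot s,y)\in W_r$ in place of $y\in B_r$. Uniform stability implies both of the other properties.

**Lemma 4.2.** *Assume* (F1) *and* (F2). *A bounded trajectory which starts at an order bounded point and is uniformly stable for the order is $W$-stable.*

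*Proof.* Suppose that this fails for the trajectory of $(\omega,x)$ and for some $r$ and $\varepsilon<1/2$. Then there are $(\omega_n,x_n)=\tau(s_n,\omega,x)$ and $(\omega_n,y_n)\in W_r$ with $\mathsf d(x_n,y_n)\to0$, and first instants $t_n$ at which
$$\mathsf d(u(t_n,\omega_n,x_n),u(t_n,\omega_n,y_n))=\varepsilon.\tag{4.3}$$
Up to time $t_n$ these solutions stay in a fixed ball. By compactness and continuous dependence, their distance tends to $0$ uniformly on bounded time intervals. Hence $t_n\to\infty$, and the distance still tends to $0$ at suitable times $T_n\to\infty$ with $T_n\le t_n/2$.

Advance both trajectories by $T_n$, enlarge $r$, and pass to a subsequence. By (4.2) we may now assume in addition that $s_n\to\infty$, that $\omega_n$ converges, and that $\mathcal L(y_n-x_n)\to0$ uniformly on compact sets.

We claim that there are $h_n\to0$ with $-h_n\preceq y_n-x_n\preceq h_n$. In degree zero take $h_n=\mathcal G|\mathcal L(y_n-x_n)|$, with componentwise absolute value. In degree one, let $-h\preceq x\preceq h$ and let $p$ be the standard extension of $h$. Take $h_n=p_{s_n}+\mathcal Gf_n$, where
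$$f_n=|\mathcal Ly_n|\ \text{ on }(-\infty,-s_n),\qquad f_n=|\mathcal L(y_n-x_n)|-\mathcal Lp_{s_n}\ \text{ on }(-s_n,0).$$
Then $\mathcal Lh_n\ge\pm\mathcal L(y_n-x_n)$ on both intervals. By (3.2), $p_{s_n}\to0$, and $f_n$ is bounded and tends to $0$ uniformly on compact sets. Proposition 3.3(ii) proves the claim.

Now $h_n\succeq0$, and (F2) yields
$$u(t_n,\omega_n,x_n-h_n)\preceq u(t_n,\omega_n,y_n)\preceq u(t_n,\omega_n,x_n+h_n).$$
Along a subsequence, $\tau(t_n,\omega_n,x_n)$ tends to some $(\omega_*,x_*)$. By stability for the order, both outer terms tend to $x_*$. The middle term has a convergent subsequence, because its transform by $\widehat D$ is bounded and uniformly Lipschitz on $[-t_n,0]$. Its limit is $x_*$ by Proposition 3.3(iii), which contradicts (4.3). ∎

The next lemma is a version of known results (see [6, 9]) for this weaker notion of stability.

**Lemma 4.3.** *Assume* (F1). *The omega-limit set $K$ of a $W$-stable trajectory is minimal. If one of its fibers is a singleton, then $K$ is a copy of the base.*

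*Proof.* Let $K=\mathcal O(\omega_0,x_0)\subset W_r$, fix $\varepsilon>0$, and let $\delta$ be given by $W$-stability. Take a minimal set $S\subset K$, a point $(\omega,x)\in S$ over a continuity point of $S$, and $s_n\to\infty$ with $\tau(s_n,\omega_0,x_0)\to(\omega,x)$. There are $y_n\in S_{\omega_0\cdot s_n}$ with $y_n\to x$. Hence the trajectory eventually stays within $\varepsilon$ of $S$. As $\varepsilon$ is arbitrary, $K=S$.

Next let $\omega$ be arbitrary and let $x,y\in K_\omega$ satisfy $\mathsf d(x,y)<\delta$. Take $s_n$ with $\tau(s_n,\omega_0,x_0)\to(\omega,x)$. Applying $W$-stability to $y_n=\mathcal G_{\omega_0\cdot s_n}\mathcal L_\omega y\to y$ and taking limits, we get $\mathsf d(u(t,\omega,x),u(t,\omega,y))\le\varepsilon$ for $t\ge0$.

If some fiber is a singleton, the fibers over a nonempty open set have diameter less than $\delta$. Every backward orbit in $\Omega$ meets that set, and $u(t,\omega,K_\omega)=K_{\omega\cdot t}$. So all fibers have diameter at most $\varepsilon$. ∎

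Our last hypothesis is:

- **(F4)** There is an $r>0$ such that the trajectories starting in $W_r$ are bounded and uniformly stable for the order.

**Theorem 4.4.** *Assume* (D1) *and* (F1)–(F4) *for some Green order. Let $(\omega_0,x_0)$ have a bounded trajectory with $K=\mathcal O(\omega_0,x_0)\subset W_r$. Suppose that this trajectory is uniformly stable, or else that $(\omega_0,x_0)$ is order bounded and the trajectory is uniformly stable for the order. Then $K$ is the graph of a continuous equilibrium $c$, and*
$$\lim_{t\to\infty}\mathsf d(u(t,\omega_0,x_0),c(\omega_0\cdot t))=0 .$$

*Proof.* By Lemmas 4.2 and 4.3, $K$ is minimal, and the trajectories starting in $W_r$ are $W$-stable and have minimal omega-limit sets. Fix a continuity point $\omega_1$ of $K$. We shall use the following comparison, which also holds with both inequalities reversed.

(∗) *Let $S$ be minimal, let $(\omega_1,a)\in W_r$, and suppose that $y\preceq a$ for all $y\in S_{\omega_1}$. If $\omega$ is a continuity point of $S$, then $y\preceq x$ for all $y\in S_\omega$ and $x\in\mathcal O(\omega_1,a)_\omega$.*

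Indeed, if $\tau(t_n,\omega_1,a)\to(\omega,x)$, then $y$ is a limit of points of $S_{\omega_1\cdot t_n}=u(t_n,\omega_1,S_{\omega_1})$, and (F2) applies.

*Step 1: an equilibrium below $K$.* Since $N$ is continuous on the compact flow $K$, the functions $\widehat N_{\omega_1}x$ with $x\in K_{\omega_1}$ have a common modulus of continuity. Their componentwise infimum $f$ is therefore uniformly continuous, and $\|f\|_\infty\le r$. Put $a=\mathcal G_{\omega_1}f$. Then $(\omega_1,a)\in W_r$ and $a$ is a lower bound of $K_{\omega_1}$. Moreover, every lower bound $y$ which belongs to an omega-limit set satisfies $\widehat N_{\omega_1}y\le f$, that is, $y\preceq a$.

Let $S^0=\mathcal O(\omega_1,a)$. By the reversed form of (∗) with $S=K$, the elements of $S^0_{\omega_1}$ are lower bounds of $K_{\omega_1}$, so they lie below $a$. By (∗) with $S=S^0$, the fibers of $S^0$ over its continuity points are singletons. Lemma 4.3 shows that $S^0$ is the graph of a continuous equilibrium $c$.

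*Step 2: isolation of this equilibrium.* Fix $x^1\in K_{\omega_1}$. For $\lambda\in[0,1]$ let $x^\lambda=(1-\lambda)a+\lambda x^1$, $S^\lambda=\mathcal O(\omega_1,x^\lambda)$ and
$$\psi(\lambda)=\limsup_{t\to\infty}\mathsf d(u(t,\omega_1,x^\lambda),c(\omega_1\cdot t))=\max_{(\omega,y)\in S^\lambda}\mathsf d(y,c(\omega)).$$
By (F2), each $(\omega,y)\in S^\lambda$ satisfies $c(\omega)\preceq y\preceq x$ for some $x\in K_\omega$. In particular, all the $S^\lambda$ lie in a single $W_{r'}$, and (F3) applies to $c$ and $K=S^1$.

Write $\phi_i(\omega,y)=N_i(\omega,y)-N_i(\omega,c(\omega))$. There are a set of indices $J$ and an $\eta>0$ such that $\phi_i\ge\eta$ on $K$ for $i\in J$, and $\phi_i=0$ on $K$ for $i\notin J$. In the latter case $\phi_i=0$ on every $S^\lambda$ too. By regularity of $N$ and compactness of $S^0$, there is an $\varepsilon_0>0$ such that $\psi(\lambda)<\varepsilon_0$ implies $\phi_i\le\eta$ on $S^\lambda$ for all $i$.

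For such a $\lambda$ we have $N(\omega,y)\le N(\omega,x)$ for all $\omega$, $y\in S^\lambda_\omega$ and $x\in K_\omega$. Along backward orbits, this says that the elements of $S^\lambda_{\omega_1}$ are lower bounds of $K_{\omega_1}$. Hence they lie below $a$. By (∗), some $(\omega,y)\in S^\lambda$ satisfies $y\preceq c(\omega)$, and so $y=c(\omega)$. Since $S^\lambda$ is minimal, $S^\lambda=S^0$ and $\psi(\lambda)=0$.

*Step 3: conclusion.* The function $\psi$ is continuous by $W$-stability. It vanishes at $0$ and takes no value in $(0,\varepsilon_0)$. Thus $\psi(1)=0$ and $K=S^0$. The stated limit follows from the relative compactness of the trajectory. ∎

**Remark 4.5.** In degree zero, with $D$ autonomous, we have $W_r=\Omega\times\widehat D^{-1}B_r$ and every point is order bounded. We recover [8, Theorem 4.6], with stability required only for ordered perturbations and, by Proposition 4.1, without its separation hypothesis. Outside Proposition 4.1 the Lipschitz condition serves only to ensure uniqueness of solutions.

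For $X=BC$ and $L=AD$ we recover the 1-covering theorems of [11]:

- The data admitted there are the order bounded ones [11, Proposition 3.8].
- The stability hypothesis of [11] gives (F4) as soon as one solution is bounded, since boundedness propagates along ordered segments.
- In the situation of (F3), each $D_i(\omega,x-c(\omega))$ vanishes everywhere or nowhere on $K$, since its zeros propagate backwards. In the first case $\phi_i=0$. In the second, the separation hypothesis of [11] says that $\phi_i>0$.

## 5. Compartmental systems

Let $z_j$ be the amount of material in the $j$th of $m$ compartments. Material leaves it for compartment $i$ at the rate $g_{ij}$, through a pipe with transit time distribution $\mu_{ij}$. The index $0$ stands for the environment, and $I_i$ is the inflow from it. The operator $D$ accounts for the material produced or swallowed. The model is (4.1) with
$$F_i(\omega,x)=-\sum_{j=0}^mg_{ji}(\omega,x_i(0))+\sum_{j=1}^m\int_{-\infty}^0g_{ij}(\omega\cdot s,x_j(s))\,d\mu_{ij}(s)+I_i(\omega).\tag{5.1}$$
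We assume:

- **(C1)** $I_i$, $g_{ij}(\omega,v)$ and $\partial_vg_{ij}$ are continuous, and $\partial_vg_{ij}$ is nonnegative and bounded. The $\mu_{ij}$ are probability measures with finite first moment.
- **(C2)** $D$ satisfies (D1), and $\theta_D$ is integrable.

The integrability is automatic if the delay in $D$ is bounded. For $Dx=x(0)-\int[d\nu]\,x$ it means that $|\nu|$ has a finite first moment. By (C1), $F$ is regular and globally Lipschitz, so all solutions are global. The total mass is
$$M(\omega,x)=\sum_{i=1}^mD_i(\omega,x)+\sum_{i,j=1}^m\int_{-\infty}^0\int_s^0g_{ij}(\omega\cdot\sigma,x_j(\sigma))\,d\sigma\,d\mu_{ij}(s).$$
Our monotonicity assumption is:

- **(C3)** There is an admissible $L$ such that $x\preceq_\omega y$ implies $x\le y$, $N(\omega,x)\le N(\omega,y)$ and $M(\omega,x)\le M(\omega,y)$.

Let $z$ and $z+w$ be any two solutions over the same $\omega$. For $t\in\mathbb R$ put $a_{ij}(t)=\int_0^1\partial_vg_{ij}(\omega\cdot t,z_j(t)+\lambda w_j(t))\,d\lambda$, and define
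$$\mathcal A_i(t)\varphi=-\sum_{j=0}^ma_{ji}(t)\varphi_i(0)+\sum_{j=1}^m\int_{-\infty}^0a_{ij}(t+s)\varphi_j(s)\,d\mu_{ij}(s),$$
$$\mathcal M(t)\varphi=\sum_{i=1}^mD_i(\omega\cdot t,\varphi)+\sum_{i,j=1}^m\int_{-\infty}^0\int_s^0a_{ij}(t+\sigma)\varphi_j(\sigma)\,d\sigma\,d\mu_{ij}(s).$$
Then $\frac d{dt}D(\omega\cdot t,w_t)=\mathcal A(t)w_t$ for $t\ge0$. These operators are averages of directional derivatives of $F$ and $M$. Hence (C3) gives
$$\varphi\succeq_{\omega\cdot t}0\ \Longrightarrow\ \varphi\ge0,\quad \mathcal A(t)\varphi\ge L(\omega\cdot t,\varphi),\quad\mathcal M(t)\varphi\ge0.\tag{5.2}$$

**Lemma 5.1.** *Assume* (C1)–(C3). *There is a constant $C$, independent of $\omega$, $z$ and $w$, with the following property. If $h$ is measurable and locally bounded, the solution of*
$$\frac d{dt}D(\omega\cdot t,v_t)=\mathcal A(t)v_t+h(t),\quad t\ge0,\qquad v_0=0,$$
*satisfies $\|v(t)\|\le C\int_0^t\|h\|$.*

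*Proof.* By linearity we may assume $h\ge0$. Let $f(t)=\frac d{dt}D(\omega\cdot t,v_t)-L(\omega\cdot t,v_t)$, which vanishes for $t<0$. Then $v_t=\mathcal G_{\omega\cdot t}f_t$ and
$$f(t)=h(t)+\big(\mathcal A(t)-L(\omega\cdot t,\cdot)\big)\mathcal G_{\omega\cdot t}f_t,\qquad t>0 .$$
By Proposition 3.3(iv), the last term is bounded by a constant times $\int_0^t\|f\|$. So this Volterra equation is solved by its Neumann series, whose terms are nonnegative by (5.2). Thus $f\ge0$ and $v\ge0$. The mass balance
$$\frac d{dt}\mathcal M(t)v_t=\sum_ih_i(t)-\sum_ia_{0i}(t)v_i(t)$$
then gives $\mathcal M(t)v_t\le m\int_0^t\|h\|$.

Let $\delta=1/(2mk^2)$, $\xi=\sum_i\int_{t-\delta}^tf_i$ and $\varphi=\mathcal G_{\omega\cdot t}(1_{[-\delta,0]}f_t)$. Then $0\preceq\varphi\preceq v_t$, the function $\varphi$ vanishes on $(-\infty,-\delta]$, and $\|\varphi\|_\infty\le k\xi$. By (5.2),
$$\mathcal M(t)v_t\ge\mathcal M(t)\varphi\ge\sum_iD_i(\omega\cdot t,\varphi)=\xi+\sum_i\int_{-\delta}^0(\widehat L_{\omega\cdot t}\varphi)_i\ge\xi-m\delta k^2\xi=\frac\xi2 .$$
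Hence $\int_{t-\delta}^t\|f\|\le2m\int_0^t\|h\|$ for all $t\ge0$. Another application of Proposition 3.3(iv) finishes the proof. ∎

**Proposition 5.2.** *Assume* (C1)–(C3). *There is a constant $C'$ such that, for all $\omega\in\Omega$ and $x,y\in X$,*
$$\sup_{t\ge0}\|z(t,\omega,y)-z(t,\omega,x)\|\le C'\|y-x\|_\infty .$$
*Moreover, the left-hand side tends to $0$ with $\mathsf d(x,y)$, uniformly for $\omega\in\Omega$ and $x,y\in B_r$.*

*Proof.* Let $w$ be the difference of the solutions, and let $p$ be the standard extension of $\varphi=y-x$. Lemma 5.1 applies to $v=w-p$, with $h(t)=\mathcal A(t)p_t+1_{[0,1]}(t)D(\omega,\varphi)$. By Fubini's theorem, for a fixed constant $C''$,
$$\sup_{t\ge0}\|w(t)\|\le\sup_{t\ge0}\|p(t)\|+C''\Big(\|D(\omega,\varphi)\|+\int_0^\infty\|p\|+\sum_{i,j}\int_{-\infty}^0\int_s^0\|\varphi(\sigma)\|\,d\sigma\,d\mu_{ij}(s)\Big).$$
The first assertion follows from (3.2), Lemma 3.1 and (C1).

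If $\omega_n\to\omega$ and $\varphi_n\to0$, the standard extensions tend to $0$ uniformly on compact sets. By (3.2) and Lemma 3.1, on $[0,\infty)$ they are dominated by a fixed integrable function which tends to $0$. Hence the right-hand side tends to $0$ by dominated convergence. Since $\Omega$ is compact, this proves the second assertion. ∎

We say that a family has the *convergence property* if the existence of one bounded solution implies that all solutions, for all $\omega\in\Omega$ and all data in $X$, are bounded and have omega-limit sets which are copies of the base. Over a periodic or almost periodic base, every solution is then asymptotic to a solution of the same period or to an almost periodic one, respectively.

**Theorem 5.3.** *Assume* (C1)–(C3), *and* (F3) *for the order in* (C3). *Then the compartmental family has the convergence property.*

*Proof.* The omega-limit set of a bounded solution provides a bounded solution over every $\omega$. By Proposition 5.2, all trajectories are then bounded and uniformly stable. Proposition 4.1 gives (F2), and Theorem 4.4 applies with $r$ arbitrarily large. ∎

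**Remark 5.4.** Suppose that $L=AD$, with $A$ as in Section 3, and that $\widehat D_\omega^{-1}$ is positive. Then $x\preceq y$ implies $\widehat D_\omega x\le\widehat D_\omega y$ and $x\le y$, so (C3) reduces to the monotonicity of $N$. Thus, under (C1), (C2) and the monotonicity and separation hypotheses for the transformed exponential ordering, no Lipschitz or bounded variation condition on the datum is needed.

## 6. An optimal condition for compartmental systems

We fix the following data.

- A stable operator $Dx=x(0)-\int_{-\infty}^0[d\nu(s)]\,x(s)$, where $\nu$ is an $m\times m$ matrix of finite *signed* measures with finite first moment and no atom at $0$.
- Finite positive measures $\kappa_{ij}$ on $(-\infty,0]$, with finite first moment and total mass $c_{ij}\ge0$.
- Numbers $d_j$ such that $b_j=d_j-\sum_{i=1}^mc_{ij}>0$.

Let $\mathcal C(\nu,\kappa,d)$ be the class of compartmental families satisfying (C1), over any minimal base and with any number $n\ge m$ of compartments, with the following properties. The neutral operator is $D$ on the first $m$ compartments. The others are passive, that is, $D_ix=x_i(0)$ for $i>m$. Finally,
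$$\Big(\inf_{\omega,v}\partial_vg_{ij}\Big)\mu_{ij}\ge\kappa_{ij},\qquad\sup_{\omega,v}\sum_{l=0}^n\partial_vg_{lj}<d_j,\qquad1\le i,j\le m.\tag{6.1}$$

Define
$$L_ix=-d_ix_i(0)+\sum_{j=1}^m\int_{-\infty}^0x_j(s)\,d\kappa_{ij}(s).$$
The *fundamental matrix* $R$ vanishes for $t<0$ and satisfies $DR_t=I+\int_0^tLR_s\,ds$ for $t\ge0$.

Write $\widehat Dx=\Delta*x$ and $\widehat Lx=\Gamma*x$, where $\Delta$ and $\Gamma$ are finite matrix measures on $[0,\infty)$. By [8, Proposition 3.10], the convolution inverse $\Delta^{-1}$ is a finite measure too. Then $R=\Delta^{-1}*\varrho$, where $\varrho'=\Gamma*\Delta^{-1}*\varrho$ and $\varrho(0)=I$. In particular, $R$ is right continuous, $R(0)=I$, and $R$ is the two-sided convolution inverse of $\Lambda=\Delta'-\Gamma$.

We use the Paley–Wiener theorem [4, Theorem 3.3.5]: for a finite matrix measure $\eta$ on $[0,\infty)$, the solution of $\varrho'=\eta*\varrho$, $\varrho(0)=I$, is integrable if and only if $\det(\lambda I-\tilde\eta(\lambda))\ne0$ for $\operatorname{Re}\lambda\ge0$. Here the tilde denotes the Laplace transform. Therefore $R$ is integrable if and only if $\det\tilde\Lambda$ has no zero in that half-plane. The matrix $\tilde\Lambda(0)=\operatorname{diag}(d_j)-[c_{ij}]$ is invertible, being strictly diagonally dominant by columns. If $R$ is integrable,
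$$\int_0^\infty R=\tilde\Lambda(0)^{-1},\qquad\text{and so}\qquad\sum_ib_i\int_0^\infty R_{ij}=1\quad\text{for each }j.\tag{6.2}$$

**Theorem 6.1.** *The following statements are equivalent.*

(i) *The entries of $R$ are nonnegative and integrable.*

(ii) *Every family in $\mathcal C(\nu,\kappa,d)$ has the convergence property.*

(iii) *Every linear homogeneous, autonomous or periodic system in $\mathcal C(\nu,\kappa,d)$ with at most $m+1$ compartments has the convergence property.*

*Proof.* (i) ⇒ (ii). Extend $\nu$ and $\kappa$ by zero, and choose $d_j$ large for $j>m$. This only adds diagonal entries $e^{-d_jt}$ to $R$, so we may assume $n=m$. Since $R$ is an integrable inverse of $\Lambda$, the map $L$ is admissible, with $\mathcal Gf=R*f$.

We claim that $w\succeq0$ implies $w\ge0$ and
$$M_\kappa w:=\sum_iD_iw+\sum_{i,j}\int_{-\infty}^0\int_s^0w_j(\sigma)\,d\sigma\,d\kappa_{ij}(s)\ge0 .$$
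Replacing $w$ by $\varepsilon^{-1}\int_{-\varepsilon}^0w(\cdot+s)\,ds$ and letting $\varepsilon\to0$, we may suppose that $f=\mathcal Lw\ge0$ is bounded. Extend $f$ by zero to $t>0$, and extend $w$ as $R*f\ge0$. Then $w_t\to0$ as $t\to\infty$, and $\frac d{dt}M_\kappa w_t=-\sum_jb_jw_j(t)\le0$ for $t>0$. The claim follows.

By (6.1) there is an $\varepsilon>0$ such that, for $x\preceq y$,
$$N(\omega,y)-N(\omega,x)\ge\varepsilon\,(y(0)-x(0))\ge0,\qquad M(\omega,y)-M(\omega,x)\ge M_\kappa(y-x)\ge0 .$$
This is (C3).

In the situation of (F3), let $(\omega,x)\in K$, $w=x-c(\omega)$ and $f=\widehat N_\omega x-\widehat N_\omega c(\omega)$. Then $w=R*f$ and $f\ge\varepsilon w$. Choose $\delta>0$ with $R_{ii}\ge1/2$ on $[0,\delta]$. We obtain
$$f_i(s)\ge\frac\varepsilon2\int_{s-\delta}^sf_i,\qquad s\le0.$$
So $f_i(0)=0$ forces $f_i\equiv0$, and (F3) follows from the density of backward orbits in $K$. Theorem 5.3 now gives (ii).

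(ii) ⇒ (iii) is obvious.

(iii) ⇒ (i). For $0<\varepsilon<\min b_j$, a superscript $\varepsilon$ will indicate that every $d_j$ is replaced by $d_j-\varepsilon$. By Gronwall's lemma, $R^\varepsilon\to R$ locally uniformly as $\varepsilon\to0$. In view of (6.2) and Fatou's lemma, it suffices to show that each $R^\varepsilon$ is nonnegative and integrable.

The equation $\frac d{dt}Dz_t=L^\varepsilon z_t$ is an autonomous member of the class. Indeed, take $g_{ij}=c_{ij}v$, $c_{ij}\mu_{ij}=\kappa_{ij}$ and $g_{0j}=b_j^\varepsilon v$. A zero $\lambda$ of $\det\tilde\Lambda^\varepsilon$ with $\operatorname{Re}\lambda\ge0$ would be different from $0$. It would give an exponential solution which is bounded on $(-\infty,0]$ and does not converge, contrary to (iii). Hence $R^\varepsilon$ is integrable.

Suppose that an entry in the $j$th column of $R^\varepsilon$ takes a negative value. By right continuity and (6.2), $\sum_ib_i^\varepsilon\int(R^\varepsilon_{ij})^+>1$. By approximation in $L^1$, we can choose $l\ge1$, continuous functions $\chi_i$ with values in $[0,1]$ and support in $(0,l)$, and a continuous $\phi\ge0$ with integral $1$ and support in $(0,1)$, such that
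$$\sum_ib_i^\varepsilon\int_0^l\chi_i\,(R^\varepsilon_{ij}*\phi)>1 .\tag{6.3}$$
We now collect the part of the outflow selected by the $\chi_i$ in an extra compartment and feed it back.

For $T>2l$, extend $\chi_i$ from $[0,T]$ periodically, and put
$$\Phi(t)=\sum_{n\in\mathbb Z}(-1)^n\phi(t-nT),\qquad z=R^\varepsilon*(\Phi e_j),\qquad q=\sum_ib_i^\varepsilon\chi_iz_i .$$
These functions change sign under translation by $T$. Moreover, $q$ vanishes on $[l,T]$ and
$$\frac d{dt}Dz_t=L^\varepsilon z_t+\Phi(t)e_j .$$
As $T\to\infty$, the number $\xi=\int_0^lq$ tends to the left-hand side of (6.3), because $R^\varepsilon$ is integrable. Fix $T$ with $\xi>1$, and define
$$y(t)=\frac{1+\xi}2+\int_0^t\big(q(s-3T/2)-\Phi(s)\big)\,ds .$$
The delayed term vanishes on $[0,T/2]$ and has integral $-\xi$ over $[T/2,T]$. So $y(T)=-y(0)$, and hence $y(t+T)=-y(t)$. Also, $y\ge(\xi-1)/2>0$ on $[0,1]$. Therefore $\Phi=ay$, where $a$ is the continuous nonnegative $T$-periodic function equal to $\phi/y$ on $[0,1]$ and to $0$ on $[1,T]$.

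Keep the pipes among the first $m$ compartments as above. Add a passive compartment, and set
$$g_{m+1,i}=b_i^\varepsilon\chi_i(t)v,\qquad g_{0i}=b_i^\varepsilon(1-\chi_i(t))v\quad(i\le m),\qquad g_{j,m+1}=a(t)v .$$
The pipes into the new compartment have delay $3T/2$, the one leaving it has delay $0$, and all other new transport functions are zero. This $T$-periodic linear system belongs to the class, and $(z,y)$ is a nonzero solution which changes sign under translation by $T$. Its omega-limit set has two points in each fiber over $\mathbb R/T\mathbb Z$, which contradicts (iii). ∎

Condition (i) can be checked without computing $R$.

**Proposition 6.2.** *Let $P$ be a nonnegative integrable matrix function supported in $[0,\infty)$, each of whose columns has nonzero integral. Suppose that $\Lambda*P=\delta_0I-Q$, where $Q$ is a finite nonnegative matrix measure. Then $R$ is nonnegative and integrable.*

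*Proof.* Taking total masses and column sums gives $\sum_iQ_{ij}[0,\infty)=1-\sum_ib_i\int P_{ij}<1$. Hence $\sum_{n\ge0}Q^{*n}$ converges in total variation, and $R=P*\sum_{n\ge0}Q^{*n}$. ∎

For instance, if $\Delta^{-1}\ge0$ and $P=\Delta^{-1}*\operatorname{diag}(e^{-d_it})$, then $Q\ge0$ as soon as $\kappa_{ij}\ge d_i\nu_{ij}$. This is the domination condition (C5) of [8]. The next result treats the opposite situation, in which nothing is known about the pipes.

**Theorem 6.3.** *Let $m=1$, $Dx=x(0)-\gamma x(-\alpha)$ with $\alpha>0$ and $0<|\gamma|<1$, and $\kappa=0$. The statements of Theorem 6.1 hold if and only if $d\le d^*$, where*
$$d^*=\max_{\beta>0}\beta(1-\gamma e^{\alpha\beta})\quad\text{if }\gamma>0,\qquad d^*=\frac1\alpha\ln\frac1{|\gamma|}\quad\text{if }\gamma<0 .$$
*If $\gamma>0$ and $d>d^*$, convergence already fails for a single closed compartment. Namely, there are $T>0$ and a continuous $T$-periodic function $a$ with $0\le a<d$ such that*
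$$\frac d{dt}[z(t)-\gamma z(t-\alpha)]=-a(t)z(t)+a(t-3T/2)\,z(t-3T/2)\tag{6.4}$$
*has a nonzero solution with $z(t+T)=-z(t)$.*

*Proof.* For $P(t)=e^{-\beta t}\sum_{0\le n\le t/\alpha}(\gamma e^{\alpha\beta})^n$, the measure $Q$ has density $\beta e^{-\beta t}-d\,P(t)$. Let $d\le d^*$. If $\gamma>0$, take the maximizing $\beta$, so that $0\le P(t)\le\beta e^{-\beta t}/d^*$. If $\gamma<0$, take $\beta=d$, so that $0\le P(t)\le e^{-\beta t}$. In both cases Proposition 6.2 applies. If $\gamma<0$ and $d>d^*$, then $R(\alpha)=e^{-d\alpha}+\gamma<0$. It remains to construct (6.4).

Let $\gamma>0$ and $d^*<d'<d''<d$. The solution $\zeta$ of $\frac d{dt}D\zeta_t=-d'\zeta(t)$ with $\zeta_0\equiv1$ has Laplace transform
$$\frac{1-\gamma e^{-\alpha\lambda}}{\lambda(1-\gamma e^{-\alpha\lambda})+d'} .$$
This function has no real pole and has a real zero. We argue as is usual in oscillation theory [5]. For a nonnegative function, a finite abscissa of convergence is a singular point of the transform [16, Chapter II, Theorem 5b]. So if $\zeta$ were nonnegative, its transform would converge and be positive on all of $\mathbb R$.

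Therefore $\zeta$ has a first zero, and $D\zeta_t<0$ there. Hence there is an $l>0$ with $\zeta>0$ on $[0,l]$ and $D\zeta_l=0$, that is, $\int_0^ld'\zeta=1-\gamma$.

Given $\eta>0$, choose a continuous $q$ supported in $[0,l]$ with
$$0\le q\le d''\zeta\ \text{ on }[0,l],\qquad\int_0^lq=1-\gamma,\qquad\int_0^l|q-d'\zeta|\le\eta .$$
For $T>2l$, extend $q$ from $[0,T]$ by $q(t+T)=-q(t)$, and put
$$y(t)=1-\gamma+\int_0^t\big(q(s-3T/2)-q(s)\big)\,ds,\qquad z(t)=\sum_{n\ge0}\gamma^ny(t-n\alpha).$$
Both functions change sign under translation by $T$, and $Dz_t=y(t)$. Furthermore, $|y|\le1-\gamma$ everywhere, and $|y(t)-D\zeta_t|\le\eta$ on $[l-T/2,l]$. Thus, on $[0,l]$,
$$|z-\zeta|\le\frac\eta{1-\gamma}+2\gamma^{(T/2-l)/\alpha}.$$
For small $\eta$ and large $T$ we get $z>(d''/d)\zeta$ on $[0,l]$. Let $a$ be the $T$-periodic function equal to $q/z$ on $[0,l]$ and to $0$ on $[l,T]$. Then $0\le a<d$ and $az=q$, so $z$ solves (6.4). ∎

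For $\gamma>0$, $d^*$ is the bound furnished by the exponential ordering (see [7, 10]). What is new there is its sharpness and its validity for all bounded continuous data. For $\gamma<0$ the compartment swallows material and $\widehat D^{-1}$ is not positive. Since $R$ is diagonal when $\nu$ is diagonal and $\kappa=0$, these thresholds apply compartment by compartment in any network.

We finish with an equation to which none of the earlier orders applies.

**Example 6.4.** Consider
$$\frac d{dt}\Big[z(t)-\tfrac13z(t-1)\Big]=-g(\omega\cdot t,z(t))+g(\omega\cdot(t-2),z(t-2)),\tag{6.5}$$
where $g$ satisfies (C1), $\inf\partial_vg\ge1/4$ and $\sup\partial_vg<1$. Take $d=1$ and $\kappa=\frac14\delta_{-2}$. Define
$$P(s)=e^{-s},\qquad P(1+s)=e^{-s}\Big(e^{-1}+\frac{1-s}3\Big)\quad(0\le s<1),\qquad P(t)=\frac{P(t-1)}3\quad(t\ge2).$$
Then $P=R$ on $[0,2)$ and $DP_t=0$ for $t\ge2$, so that
$$Q=e^{-1}\big(e^{-1}-\tfrac13\big)\,\delta_2+1_{[2,\infty)}(t)\big(\tfrac14P(t-2)-P(t)\big)\,dt .$$
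The quotient $P(t)/P(t-2)$ is at most $\frac13(e^{-1}+\frac13)<\frac14$ on $[2,3)$, and it equals $\frac19$ afterwards. Hence $Q\ge0$, and (6.5) has the convergence property.

Suppose now that $a=\partial_vg(\omega,v)\ge2/3$ at some point. We differentiate at the constant function $v$, in directions $w$ which vanish on $(-\infty,-3/2]$.

- *The order of* [8]. Take $\widehat Dw\ge0$ with values $1$ at $-1$ and $0$ at $0$. The derivative of $F$ is $-a/3<0$.
- *The transformed exponential ordering with rate $\beta>0$.* Take $e^{\beta s}\widehat Dw(s)$ nondecreasing and equal to $1$ on $[-1,0]$. The derivative of $F+\beta D$ is $\beta-a(1+e^\beta/3)\le\ln\frac92-\frac53<0$.
- *The direct exponential ordering with rate $\beta>0$.* Take $e^{\beta s}w(s)$ nondecreasing and equal to $1$ on $[-1,0]$. The derivative of $F+\beta D$ is $\beta(1-e^\beta/3)-a\le\frac13-\frac23<0$.

In each case the corresponding quasimonotone condition fails, whatever the value of $\beta$.

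## References

[1] R. P. Agarwal, L. Berezansky, E. Braverman and A. Domoshnitsky, *Nonoscillation Theory of Functional Differential Equations with Applications*, Springer, New York, 2012.

[2] J.-P. Aubin and H. Frankowska, *Set-Valued Analysis*, Birkhäuser, Boston, 1990.

[3] N. V. Azbelev and P. M. Simonov, *Stability of Differential Equations with Aftereffect*, Taylor & Francis, London, 2003.

[4] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[5] I. Győri and G. Ladas, *Oscillation Theory of Delay Differential Equations*, Clarendon Press, Oxford, 1991.

[6] J. Jiang and X.-Q. Zhao, Convergence in monotone and uniformly stable skew-product semiflows with applications, *J. Reine Angew. Math.* 589 (2005), 21–55.

[7] T. Krisztin and J. Wu, Asymptotic periodicity, monotonicity, and oscillation of solutions of scalar neutral functional differential equations, *J. Math. Anal. Appl.* 199 (1996), 502–525.

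[8] V. Muñoz-Villarragut, S. Novo and R. Obaya, Neutral functional differential equations with applications to compartmental systems, *SIAM J. Math. Anal.* 40 (2008), 1003–1028.

[9] S. Novo, R. Obaya and A. M. Sanz, Stability and extensibility results for abstract skew-product semiflows, *J. Differential Equations* 235 (2007), 623–646.

[10] S. Novo, R. Obaya and V. M. Villarragut, Exponential ordering for nonautonomous neutral functional differential equations, *SIAM J. Math. Anal.* 41 (2009), 1025–1053.

[11] S. Novo, R. Obaya and V. M. Villarragut, Asymptotic behavior of solutions of nonautonomous neutral dynamical systems, *Nonlinear Anal.* 199 (2020), 111918; arXiv:2004.01460.

[12] S. Novo and V. M. Villarragut, Long-term behavior of nonautonomous neutral compartmental systems, *Electron. J. Qual. Theory Differ. Equ.* 2022, No. 7, 1–19.

[13] R. Obaya and V. M. Villarragut, Exponential ordering for neutral functional differential equations with non-autonomous linear $D$-operator, *J. Dynam. Differential Equations* 23 (2011), 695–725.

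[14] R. Obaya and V. M. Villarragut, Direct exponential ordering for neutral compartmental systems with non-autonomous $D$-operator, *Discrete Contin. Dyn. Syst. Ser. B* 18 (2013), 185–207.

[15] H. L. Smith and H. R. Thieme, Strongly order preserving semiflows generated by functional differential equations, *J. Differential Equations* 93 (1991), 332–363.

[16] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.

[17] J. Wu and H. I. Freedman, Monotone semiflows generated by neutral functional differential equations with application to compartmental systems, *Canad. J. Math.* 43 (1991), 1098–1120.
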